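\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\mc}{\mathcal}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\mathbb{E}\!\left(#1\right)}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatornamewithlimits{Res}}

\begin{document}

\title[Painlev\'e $\tau$ functions as Wronskians]{Painlev\'e $\tau$ functions as Wronskians of Nekrasov functions with rational slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $n$, the generic $\tau$ function of Painlev\'e VI, V or III is an elementary factor times the Wronskian of $n$ Fourier series of conformal blocks with central charge $1-6(n-1)^2/n$.
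For any central charge $1-6(p-p')^2/pp'$, the Wronskian of $pp'$ such series is a linear differential operator applied to the $\tau$ function.
We first prove $K$-theoretic versions, which give $q$-Painlev\'e $\tau$ functions.
The method is to follow the poles of Nekrasov partition functions as $\e_1/\e_2$ tends to a rational number.
\end{abstract}

\keywords{Nekrasov partition functions, Framed sheaves, Painlev\'e equations}
\subjclass[2020]{14D21, 34M55, 81T40}

\maketitle

\section{Introduction}

Nekrasov \cite{Nek} defined partition functions as generating series, in a variable $z$, of equivariant integrals over the moduli spaces $M(r,n)$ of framed sheaves on $\PP^2$.
We take $r=2$, with equivariant parameters $\e_1,\e_2$ for the plane and $\pm a$ for the framing.
By the AGT relation \cite{AGT}, \cite{AFLT}, these series are, up to elementary factors, Virasoro conformal blocks with central charge $c=1+6(\e_1+\e_2)^2/\e_1\e_2$.

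Let $F_{\e_1,\e_2}(a)$ be the partition function together with its perturbative factor.
Gamayun-Iorgov-Lisovyy \cite{GIL1}, \cite{GIL2} discovered that the Fourier series
$$
\tau=\sum_{k\in\Z}s^kF_{1,-1}(a+k)
$$
of $c=1$ blocks is the generic $\tau$ function of Painlev\'e VI, V or III, according to the number of flavours.
For proofs see \cite{ILT}, \cite{BS1}, \cite{GL}.
In $K$-theory the same series gives $q$-Painlev\'e $\tau$ functions \cite{BS2}, \cite{JNS}, \cite{BS3}.

Functional equations for these series have mostly come from blow-up formulas, for a $(-1)$ curve \cite{NY1} or a $(-2)$ curve \cite{BS1}.
This application and its $K$-theoretic version motivate Ohkawa's proof \cite{O} of the equations of Ito-Maruyoshi-Okuda \cite{IMO}, which is our starting point.
Blow-up formulas also link Painlev\'e equations to $c=-2$.
In the theory without matter, Bershtein-Shchechkin \cite{BS3} showed that the Wronskian of two Fourier series of $c=-2$ blocks is $z^{1/4}$ times a Painlev\'e III $\tau$ function.
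They also raised the question of what happens for $c=1-6(n-1)^2/n$.
Recently Bershtein-Grigorev-Shchechkin \cite{BGS}, following \cite{ILT} and a proposal of Teschner, related Fourier series with these central charges to a modified Riemann-Hilbert problem, assuming analytic properties of conformal blocks.
They found bilinear relations for $n=2$ and left the case $n>2$ open.

In this paper we express the Painlev\'e $\tau$ function by these series for all $n$.
Put
$$
\tau_j=\sum_{k\in\Z}s^kF_{n,-1}\left(a+j-\tfrac{n+1}{2}+nk\right),\qquad j=1,\ldots,n.
$$
For Painlev\'e VI, where there are four masses with sum $|m|$, we prove
\begin{equation}\label{intro}
\det\left((z\partial_z)^{i-1}\tau_j\right)_{i,j=1}^{n}
=c_n(a)\,z^{\frac{n^2-1}{12}}\,(1-z)^{\frac{(n-1)(3|m|-4n+2)}{6}}\,\tau,
\end{equation}
where $c_n(a)$ is an explicit trigonometric monomial.
To our knowledge no such formula was known for any $n>2$.
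As in \cite{O}, the two sides differ by a power of $1-z$ whose exponent is linear in the masses.

Formula \eqref{intro} is a special case of Theorem \ref{main}, which treats every negative rational slope $\e_1/\e_2=-p/p'$, and hence every minimal model central charge.
In general $\tau$ is replaced by $P\tau$, where $P$ is a differential operator with rational coefficients, independent of $a$ and $s$.
For Painlev\'e VI its order is $(p^2-1)(p'^2-1)/4$.
Theorem \ref{mainK} is the $K$-theoretic version, and Corollary \ref{bil} gives bilinear equations between $\tau$ and each $\tau_j$.
All of these are identities of formal series; we do not discuss convergence.

We use neither blow-ups nor wall-crossing.
The main input is a symmetry of the residues of $F$ in $a$.
It goes back to Zamolodchikov \cite{Z} and Poghossian \cite{P}, was used to cancel poles on toric surfaces in \cite{BF}, and was proved in cohomology in all ranks by Sysoeva-Bykov \cite{SB}.
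We need it in $K$-theory with insertions, so we give a geometric proof.
We also use Nekrasov's Dyson-Schwinger equation \cite{Nek2} in rank one.

The plan is as follows.
\S2 outlines the argument, and \S3 states the results.
\S4 computes residues from the ADHM description.
\S5 specializes to rational slopes, and \S6 completes the proofs.
Appendix A treats rank one sums, and Appendix B contains comparisons and an example.

\section{Outline of the paper}

\subsection{Poles}
For irrational $\e_1/\e_2$, the function $F$ has simple poles at $2a=x\e_1+y\e_2$ with $x,y\in\Z$.
They come from one torus orbit of vector bundles with $c_2=|xy|$, and from the perturbative factor.
The residue is odd in $x$ and even in $y$ (Proposition \ref{res}).

\subsection{Collision of poles}
When $(\e_1,\e_2)$ tends to $(p,-p')$, the poles collide at integer values of $2a$, and their orders become unbounded.
We let $2a$ tend to an integer and $s$ tend to $1$ at the same rate.
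In this limit the $pp'$ Fourier series have at most simple poles.
The two reflections of $(x,y)$ tell us which linear combinations can have a pole and which must vanish (Lemma \ref{collide}).
Counting both, we find that the determinant is regular after division by an explicit function $\Theta(a)$.
Conversely, this regularity characterizes the partition functions with $\e_1+\e_2=0$ and polynomial insertions (Proposition \ref{recog}).

\subsection{Dependence on $z$}
This gives the formula with an unknown insertion, which is a power series in $z$.
We control it by letting $a\to\infty$.
In $K$-theory the partition function has a finite limit, and its expansion reduces to Hilbert schemes of points.
In cohomology this fails for three or four flavours.
So we work in $K$-theory and pass to cohomology at the end.

\section{Wronskian formula}

\subsection{Euler classes}
We put $[x]=x$ in cohomology, and $[x]=e^{\hbar x/2}-e^{-\hbar x/2}$ with $\operatorname{Re}\hbar>0$ in $K$-theory.
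For a finite character $\chi=\sum n_xt^x$ with $n_x\in\Z$, we write
$$
\chi^*=\sum n_xt^{-x},\qquad \rk\chi=\sum n_x,\qquad \eu(\chi)=\prod[x]^{n_x}.
$$
We also allow $\chi$ to be a finite character divided by factors $1-t^b$ with $b>0$, expanded in positive powers of $t^b$.
Let $c_1(\chi)$ be the coefficient of $h$ in the Laurent expansion of $\chi|_{t=e^h}$.
We define $\eu(\chi)$ as the zeta-regularized product $\prod x^{n_x}$ in cohomology, and as
$e^{\hbar c_1(\chi)/2}\prod(1-e^{-\hbar x})^{n_x}$ in $K$-theory.
Both extend the finite case and satisfy $\eu(\chi+\chi')=\eu(\chi)\eu(\chi')$.

We fix masses $m_1,\ldots,m_{N_f}$ with $N_f\le4$, and put $|m|=\sum m_i$.
In $K$-theory we also fix a Chern-Simons level $\ell\in N_f/2+\Z$, and put $\omega=|\ell|+N_f/2$.
The matter class is
$$
w(\chi)=e^{\ell\hbar c_1(\chi)}\prod_{i=1}^{N_f}\eu(t^{m_i}\chi),
$$
where the exponential is omitted in cohomology.
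In $K$-theory, $w(t^x)$ is a Laurent polynomial in $e^{\hbar x}$ with exponents between $-\omega$ and $\omega$.

\subsection{Partition functions}
We put $\br{x}=t^{x/2}-t^{-x/2}$, $D=\br{\e_1}\br{\e_2}$, $\e_+=(\e_1+\e_2)/2$ and $\sigma=2a$.
The torus fixed points of $M(2,n)$ are the pairs $\vec Y=(Y_1,Y_2)$ of Young diagrams with $n$ boxes \cite{NY1}.
With $(a_1,a_2)=(a,-a)$, we attach to $\vec Y$ the characters
\begin{gather}
W=t^a+t^{-a},\qquad
V=\sum_{\alpha=1,2}\ \sum_{(i,j)\in Y_\alpha}t^{a_\alpha-(i-\frac12)\e_1-(j-\frac12)\e_2},\notag\\
E=W-DV,\qquad T=t^{\e_+}(WW^*-EE^*)/D.\label{ET}
\end{gather}
Here $V$ is the tautological bundle twisted by $t^{-\e_+}$ as in \cite{O}, $E$ is the derived fibre of the universal sheaf at $0\in\C^2$, and $T$ is the tangent bundle.
Among the $4n$ weights of $T$, there are $2n$ in $\pm\sigma+\Z\e_1+\Z\e_2$.
The others have the form $\pm(i\e_1-j\e_2)$ with $i,j\ge0$ not both zero.
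We assume $\e_1>0>\e_2$, so these do not vanish.

Let $u=\operatorname{ch}_2E=a^2-\e_1\e_2|\vec Y|$ in cohomology, and $u=E|_{t=e^\hbar}$ in $K$-theory.
For $f\in\C[u]$, we define
\begin{gather*}
Z(a;f)=\sum_{\vec Y}z^{|\vec Y|}\frac{f(u)\,w(V)}{\eu(T)},\qquad
C(a)=\eu\left(\frac{t^{\e_+}(t^{\sigma}+t^{-\sigma})}{D}\right)w\left(-\frac WD\right),\\
F(a;f)=z^{-a^2/\e_1\e_2}\,C(a)\,Z(a;f).
\end{gather*}
These are even in $a$.
We extend them $\C[[z]]$-linearly to $f\in\C[u][[z]]$.

\subsection{Fourier series}
We fix coprime positive integers $p,p'$, ordered so that $p'$ is odd, and put
$$
N=pp',\qquad \kappa=\frac{(p^2-1)(p'^2-1)}{24},\qquad \rho_j=j-\frac{N+1}2\quad(1\le j\le N).
$$
Unless stated otherwise, $(\e_1,\e_2)=(p,-p')$.
A superscript $\circ$ means $(\e_1,\e_2)=(1,-1)$, with the same $m_i$, $\ell$ and $\hbar$.
We define
$$
\tau(f)=\sum_{k\in\Z}s^kF^\circ(a+k;f),\qquad
\tau_j(f)=\sum_{k\in\Z}s^kF(a+\rho_j+Nk;f).
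$$
Thus $\tau(1)$ is the Painlev\'e or $q$-Painlev\'e $\tau$ function, up to normalization.
In cohomology, $\tau(u^i)=(z\partial_z)^i\tau(1)$ and $\tau_j(u^i)=(Nz\partial_z)^i\tau_j(1)$.

Let $\vartheta(a)=\eu\big((t^\sigma+t^{2-\sigma})/(1-t^2)\big)$.
This is $2\sin\pi a$ in cohomology, and a theta function times a Gaussian in $K$-theory.
It has simple zeros at the integers, and $\vartheta(a+1)=\vartheta(-a)=-\vartheta(a)$.
We put
$$
\Theta(a)=\vartheta(a)^{\nu_0}\vartheta(a+\tfrac12)^{\nu_1},\qquad
(\nu_0,\nu_1)=
\begin{cases}
(\frac{p-p'}2,\frac{p-p'}2)&\text{for $p$ odd},\\
(\frac p2,\frac p2-p')&\text{for $p$ even}.
\end{cases}
$$

\subsection{Main results}

\begin{thm}\label{main}
In cohomology, for any $f_1,\ldots,f_N\in\C[u]$, we have
\begin{equation}\label{wr}
\det\big(\tau_j(f_i)\big)_{i,j=1}^N=\Theta(a)\,z^{\frac{N^2-1}{12}}\,\gamma(z)\,\tau(P)
\end{equation}
for some $P$ independent of $a$ and $s$.
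Here $P\in\C[u,z,(1-z)^{-1}]$ for $N_f=4$, $P\in\C[u,z]$ for $N_f\le3$, and
$$
\gamma(z)=
\begin{cases}
(1-z)^{\e_+|m|-\e_+^2+(p^2+p'^2-2)/12}&\text{for }N_f=4,\\
e^{-\e_+z}&\text{for }N_f=3,\\
1&\text{for }N_f\le2.
\end{cases}
$$
For the Wronskian $f_i=u^{i-1}$, we have $\deg_uP=(N_f+2)\kappa$.
If moreover $p'=1$, then $P=\pm\prod_{k<N}k!$ for $N_f\le3$, and $P$ is this constant times $(1-z)^{-N(N-1)/2}$ for $N_f=4$.
\end{thm}

For $N_f=4$ in $K$-theory, we put
\begin{equation}\label{Gamma}
\Gamma(z)=\exp\left(-\sum_{k\ge1}\frac{z^k}{k}\,\frac{2\cosh k\hbar(|m|/2-\e_+)}{[k\e_1][k\e_2]}\right).
\end{equation}

\begin{thm}\label{mainK}
In $K$-theory, \eqref{wr} holds for some $P$ independent of $a$ and $s$ in the following cases.
\begin{enumerate}
\item If $\omega\le1$, it holds with $\gamma=1$ and $P\in\C[u,z]$.
\item If $N_f=4$ and $\ell=0$, it holds with $\gamma=\Gamma^N/\Gamma^\circ$ and $P\in\C(z)[u]$.
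\end{enumerate}
For $f_i=u^{i-1}$, we have $P\ne0$ and $\deg_uP\le(4+2\omega)\kappa$.
If moreover $p'=1$, then $P=\pm\prod_{1\le i<j\le N}[j-i]$ in case \textup{(1)}.
In case \textup{(2)}, $P$ is this constant times $\prod_{i<N}g_i(z)$, where the $g_i$ are the rational functions \eqref{gi}.
\end{thm}

In both theorems the sign depends only on $N$.

\begin{cor}\label{bil}
\textup{(1)} In the situation of either theorem, there are $P^{(0)},\ldots,P^{(N)}\in\C(z)[u]$, independent of $a,s,j$ and with $P^{(N)}\ne0$, such that
$$
\sum_{k=0}^N\tau(P^{(k)})\,\tau_j(u^k)=0.
$$
\textup{(2)} In $K$-theory with $\omega\le1$, there are also such $P^{(k)}\in\C[u,z]$ with
$$
\sum_{k=0}^N\tau(P^{(k)})\big|_{z\mapsto e^{(N(N+1)/2-k)\hbar}z}\ \tau_j(1)\big|_{z\mapsto e^{kN\hbar}z}=0.
$$
\end{cor}

\section{ADHM description of poles}

In this section we work in $K$-theory, and $\e_1,\e_2$ are not specialized.
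We put $\sigma_{x,y}=x\e_1+y\e_2$ for $x,y\in\Z$.

\subsection{Fixed loci of subtori}
We use the following standard facts \cite[\S3]{NY2}.
The smooth variety $M(2,n)$ parametrizes stable data $(B_1,B_2,I,J)$ with $[B_1,B_2]+IJ=0$.
It has a projective morphism to the affine quotient $M_0(2,n)$, which sends a sheaf to its double dual and its cycle of singularities.
The coordinate ring of $M_0(2,n)$ is generated by the functions $\tr B$ and the matrix entries of $JBI$, where $B$ runs over the words in $B_1,B_2$ \cite{L}.

Let $\TT$ be the torus with parameters $\e_1,\e_2,a$, covered so that all our half weights exist.
Let $\TT_{x,y}$ be the subtorus whose Lie algebra is given by $\sigma=\sigma_{x,y}$.
We parametrize each of these subtori by $\e_1,\e_2$, and write $M^{x,y}(n)\subset M(2,n)$ for its fixed locus.

\begin{lem}\label{fixed}
\textup{(1)} If $xy\le0$, then $M^{x,y}(n)$ is compact.

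\textup{(2)} If $x,y>0$, there is a proper $\TT$-equivariant map $\varphi\colon M^{x,y}(n)\to\C$, where $\C$ has weight $\sigma_{x,y}-\sigma$.
The fibre $\varphi^{-1}(1)$ is empty for $n<xy$.
For $n\ge xy$ it is isomorphic to $M^{x,-y}(n-xy)$, compatibly with the equivariant classes $E$.
\end{lem}

\begin{proof}
A function of non-trivial $\TT_{x,y}$-weight vanishes on the fixed locus in $M_0(2,n)$.
This applies to the trace of every non-empty word.
If $B$ has bidegree $(i-1,j-1)$, the torus scales $(JBI)_{\alpha\beta}$ with weight $a_\alpha-a_\beta+i\e_1+j\e_2$.
For $xy\le0$ none of these weights is trivial on $\TT_{x,y}$.
So the fixed locus in $M_0(2,n)$ is the origin, and (1) follows.

For $x,y>0$, only the entries with $(\alpha,\beta)=(2,1)$ and $(i,j)=(x,y)$ survive.
By the ADHM equation, reordering $B$ changes such an entry by products of entries of smaller bidegree, and these vanish.
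Hence $\varphi=(JB_1^{x-1}B_2^{y-1}I)_{21}$ embeds the reduced fixed locus of $M_0(2,n)$ as a closed subset of $\C$.
So $\varphi$ is proper on $M^{x,y}(n)$.

Consider the ADHM datum on $\C[B_1,B_2]/(B_1^x,B_2^y)$ in which $I$ sends the framing vectors $e_1,e_2$ to $1,0$, and $J(v)$ is $e_2$ times the coefficient of $B_1^{x-1}B_2^{y-1}$ in $v$.
It is stable, costable and $\TT_{x,y}$-fixed, and has $\varphi=1$.
So it is a framed vector bundle $\mc E_0$ with $c_2=xy$.
For $n<xy$, the space $M_0(2,n)$ lies in the boundary of $M_0(2,xy)$, so it has no fixed point with $\varphi=1$.
For $n\ge xy$, the only such point is $(\mc E_0,(n-xy)[0])$.
Thus $\varphi^{-1}(1)$ consists of the invariant subsheaves of $\mc E_0$ whose quotient has length $n-xy$ and is supported at $0$.

For this datum $DV=\br{x\e_1}\br{y\e_2}$.
By \eqref{ET}, the fibre of $\mc E_0$ at $0$ has character $W'=t^{\sigma_{x,-y}/2}+t^{-\sigma_{x,-y}/2}$.
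Lifting a weight basis of the fibre, we get an equivariant isomorphism $\mc E_0\cong\mc O\otimes W'$ near $0$.
By the proof of (1), the corresponding subsheaves of $\mc O\otimes W'$ form all of $M^{x,-y}(n-xy)$.
Both varieties are smooth, since $\varphi$ is smooth over $\C^*$ by equivariance.
So both are the reduced fixed locus of the same Quot scheme, and their universal sheaves agree near $0\in\C^2$.
\end{proof}

\subsection{Residues}
We fix $f\in\C[u]$ and a value of $\log z$.
We write $Z(a;f)=\sum z^nZ_n$, and regard $F_n=z^{n-a^2/\e_1\e_2}CZ_n$ as a function of $\sigma$.
We put $F_n=0$ unless $n\in\Z_{\ge0}$.

\begin{prop}\label{res}
Let $\e_1/\e_2$ be irrational.
The real poles of $F_n$ are simple, and lie at points $\sigma_{x,y}$ with $x\ne0$.
For $x,y>0$ we have
$$
\Res_{\sigma=\sigma_{x,y}}F_n=\Res_{\sigma=\sigma_{x,-y}}F_{n-xy}.
$$
\end{prop}

\begin{proof}
We use rational coefficients and twist Euler characteristics by square roots of canonical bundles, so that the localization formula involves $\eu$.
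Then $Z_n$ is the Euler characteristic of $\Psi=f(u)w(V)/\eu(\mc N)$ on $M^{x,y}(n)$.
Here $\mc N$ is the normal bundle, and $\Psi$ lies in $\TT$-equivariant $K$-theory localized at the prime ideal of $\TT_{x,y}$.
If $xy\le0$, compactness shows that $Z_n$ has no pole along $\sigma=\sigma_{x,y}$.

Let $x,y>0$.
Then $\varphi_*\Psi$ is a multiple of the class of $\mc O_\C$, with a coefficient regular along $\TT_{x,y}$.
The restriction of this coefficient to $\TT_{x,y}$ can be computed at $1\in\C$.
Hence $[\sigma_{x,y}-\sigma]Z_n$ is regular at $\sigma_{x,y}$, and its value is the Euler characteristic of $\Psi$ on $\varphi^{-1}(1)$.

Let $\chi,\chi'$ be the values of $t^{\e_+}(t^\sigma+t^{-\sigma})/D$ at $\sigma_{x,y},\sigma_{x,-y}$, and let $W,W'$ be the framing characters there.
We mark classes on $M^{x,-y}(n-xy)$ by primes.
Since $E=E'$, \eqref{ET} gives
$$
V=V'+(W-W')/D,\qquad \mc N=\mc N'+\chi-\chi'-1
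$$
on $\varphi^{-1}(1)$.
The last $1$ is the tangent direction of $\C$.
Therefore
$$
\lim_{\sigma\to\sigma_{x,y}}[\sigma_{x,y}-\sigma]\,CZ_n
=\eu(\chi'+1)\,w(-W'/D)\,Z_{n-xy}\big|_{\sigma=\sigma_{x,-y}},
$$
provided that $C$ is regular at $\sigma_{x,y}$.

Now $t^{\e_+}/D=-\sum_{i\ge1,\,j\ge0}t^{i\e_1-j\e_2}$.
So $w(-W/D)$ is entire, and the real poles of $C$ are simple and lie at $\pm\sigma_{i,-j}$ with $i\ge1$, $j\ge0$.
In particular $C$ and $Z_n$ have no common real pole.
Also $[\sigma_{x,-y}-\sigma]C$ tends to $\eu(\chi'+1)w(-W'/D)$ at $\sigma_{x,-y}$.
The powers of $z$ agree, because $\sigma_{x,y}^2-\sigma_{x,-y}^2=4xy\e_1\e_2$.
This proves the formula.
The points with $x,y<0$ are covered by evenness in $\sigma$.
\end{proof}

\section{Rational slopes}

We return to $(\e_1,\e_2)=(p,-p')$.
In \S5.1 and \S5.3 we work in $K$-theory, while \S5.2 holds in both theories.

\subsection{Collision of poles}
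For $r\in\Z$, the function $F_n(r+\delta)$ is $z^{n+r^2/4N}$ times a Laurent series in $\delta$ with coefficients in $\C[\log z]$.
We call $n+r^2/4N$ its \emph{level}.
Only finitely many pairs $(n,r)$ have level below a given bound.
We say that a sum of such terms is $O(\delta^k)$ if its part of each level is.
These estimates can be multiplied.

We write $r=px-p'y$, and define
$$
\iota_1(r)=-px-p'y,\qquad \iota_2(r)=px+p'y.
$$
Since $(x,y)$ is determined up to multiples of $(p',p)$, these are well-defined commuting involutions of $\Z/2N\Z$.
They preserve parity, and $\iota_1\iota_2=-1$.

\begin{lem}\label{collide}
Let $h\colon\Z/2N\Z\to\C$ satisfy $h\circ\iota_i=\eta_ih$ with signs $\eta_1,\eta_2$.
For every $l\ge0$, we have
$$
S:=\sum_{r\in\Z}\sum_{n\ge0}h(r)(r\delta)^lF_n(r+\delta)=
\begin{cases}
O(\delta^{-1})&\text{if }(\eta_1,\eta_2)=(-,+),\\
O(\delta)&\text{if }(\eta_1,\eta_2)=(+,-),\\
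O(1)&\text{otherwise}.
\end{cases}
$$
\end{lem}

\begin{proof}
We fix a level $d$, and deform to $\e_1=p(1+\theta)$, $\e_2=-p'(1-\theta)$ with small irrational $\theta$.
Then $\sigma_{x,y}=r+\theta r'$, where $r=px-p'y$ and $r'=px+p'y$.
Let $R(x,y)$ be the residue of $F_{d-r^2/4N}$ at $\sigma_{x,y}$.
By the description of the poles of $C$ and $Z_n$, it is supported in a finite set independent of $\theta$.
Since $r'^2-r^2=4Nxy$, Proposition \ref{res} and the evenness of $F_n$ show that $R$ is odd in $x$ and even in $y$.

Let $b\ge0$.
We choose a monomial $\psi(x,y)$ of degree $b$ as follows.
If $\eta_1=+$, we take $y^b$.
If $(\eta_1,\eta_2)=(-,-)$, we take $x^b$.
If $(\eta_1,\eta_2)=(-,+)$, we assume $b\ge1$ and take $xy^{b-1}$.
In each case $h(r)\psi$ is even in $x$ or odd in $y$.
Since $rr'=p^2x^2-p'^2y^2$ is even in both variables, we get
$$
\theta^{l+b}\sum_{x,y}h(r)(rr')^l\psi(x,y)R(x,y)=0.
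$$
The left hand side equals
$$
\sum_r\frac{h(r)}{2\pi\sqrt{-1}}\oint(r\delta)^l\,
\psi\left(\frac{\delta+\theta r}{2p},\frac{\delta-\theta r}{2p'}\right)F_{d-r^2/4N}(r+\delta)\,d\delta,
$$
where the contour is a small circle around $0$, independent of $\theta$.
The sum is finite, and the integrands converge uniformly as $\theta\to0$.
So the level $d$ part of $\delta^bS$ has zero residue for every admissible $b$.
This gives $S=O(\delta^{-1})$ in the case $(-,+)$, and $S=O(1)$ in the other cases.
In the case $(+,-)$ the function $h$ is odd, so $S$ is odd in $\delta$, and $S=O(\delta)$.
\end{proof}

\begin{lem}\label{order}
Let $\epsilon\in\{0,1\}$.
Substitute $\sigma=\epsilon+\delta$ and $s=\exp(2N\xi\delta)$ in $\det(\tau_j(f_i))$.
Then the coefficient of each power of $\xi$ is $O(\delta^{\nu_\epsilon})$.
\end{lem}

\begin{proof}
Put $r_j=\epsilon+2\rho_j$.
These integers represent the $N$ classes in $\Z/2N\Z$ of parity $\epsilon+N-1$, and
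$$
\tau_j(f)=e^{-\xi r_j\delta}\sum_{r\equiv r_j}\sum_ne^{\xi r\delta}F_n(r+\delta).
$$
We remove the units $e^{-\xi r_j\delta}$.
By a constant change of basis, we then replace the indicator functions of these classes by joint eigenfunctions of $\iota_1,\iota_2$.
By Lemma \ref{collide}, the order of the determinant is at least the multiplicity of $(+,-)$ minus that of $(-,+)$.
This difference is $(\tr\iota_1-\tr\iota_2)/2$.

The classes fixed by $\iota_1$ are the multiples of $p'$.
As $p'$ is odd, there are $p$ of each parity.
The classes fixed by $\iota_2$ are the $2p'$ multiples of $p$.
If $p$ is odd, there are $p'$ of each parity.
If $p$ is even, all of them are even, and they occur for $\epsilon=1$.
In each case the difference is $\nu_\epsilon$.
\end{proof}

\subsection{Fourier coefficients of the determinant}
Let $\Lambda$ be the set of $\mu\in\rho+N\Z^N$ with $\sum\mu_j=0$.
We put $n_\mu=(|\mu|^2-|\rho|^2)/N$.
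This is an integer, and it is positive for $\mu\ne\rho$, because the $\mu_j$ are distinct.
We note that $|\rho|^2/N=(N^2-1)/12$.
We define
\begin{equation}\label{H}
H(a)=\sum_{\mu\in\Lambda}z^{n_\mu}c_\mu(a)\det\big(Z(a+\mu_j;f_i)\big),\qquad
c_\mu(a)=\frac{\prod_jC(a+\mu_j)}{\Theta(a)\,C^\circ(a)}.
\end{equation}

In $\det(\tau_j(f_i))$, the coefficient of $s^k$ is a sum over the vectors $(\rho_j+Nk_j)_j$ with $\sum k_j=k$.
Subtracting $k$ from each entry and permuting cyclically $k$ times gives a bijection onto $\Lambda$.
The permutation has sign $(-1)^{(N-1)k}$.
This equals $\Theta(a)/\Theta(a+k)$, since $\nu_0+\nu_1\equiv N-1$ modulo $2$.
Hence
\begin{equation}\label{fourier}
\det\big(\tau_j(f_i)\big)=\Theta(a)\,z^{\frac{N^2-1}{12}}\sum_{k\in\Z}s^kz^{(a+k)^2}C^\circ(a+k)H(a+k).
\end{equation}
So \eqref{wr} is equivalent to $H(a)=Z^\circ(a;\gamma P)$.

By the multiplicativity of $\eu$ and $w$, we have
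\begin{equation}\label{cmu}
c_\mu=[\sigma]^{-\nu_0}\,\eu(t^\sigma A_\mu+t^{-\sigma}A_{-\mu})\,w(t^aB_\mu+t^{-a}B_{-\mu}),
\end{equation}
where
$$
A_\mu=\frac1{\br1^2}-\frac{t^p\sum_jt^{2\mu_j}}{(1-t^p)(1-t^{p'})}-\frac{\nu_0t^2+\nu_1t}{1-t^2},\qquad
B_\mu=\frac{\sum_jt^{\mu_j}}{\br p\br{p'}}-\frac1{\br1^2}.
$$
Note that $-\mu$, read in reverse order, again belongs to $\Lambda$.

\begin{lem}\label{AB}
We have $A_\mu,B_\mu\in\Z[t^{\pm1}]$, and the coefficients of $B_\mu$ are non-negative.
Moreover
$$
2\rk A_\mu-\nu_0=4\kappa-\tbinom N2-4n_\mu,\qquad 2\rk B_\mu=2\kappa+n_\mu.
$$
\end{lem}

\begin{proof}
Away from $0$, $1$ and $\infty$, the middle term of $A_\mu$ has at most simple poles, at $N$-th roots of unity $\zeta$.
There $\sum_j\zeta^{2\mu_j}=0$ unless $\zeta=-1$.
For $p$ odd, no term of $A_\mu$ has a pole at $-1$.
For $p$ even, the last two terms have polar parts $p'/(2(1+t))$ and $-(\nu_0-\nu_1)/(2(1+t))$, which cancel.
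At $t=e^h$, we use $\sum\mu_j=0$ and $\nu_0+\nu_1=2\e_+$ to get
\begin{align*}
A_\mu&=\frac{\nu_0-\e_+^2}{2}-\frac{2|\mu|^2}N+\frac{p^2+p'^2-2}{24}+O(h),\\
B_\mu&=\frac{|\mu|^2}{2N}-\frac{p^2+p'^2-2}{24}+O(h).
\end{align*}
So $A_\mu\in\Z[t^{\pm1}]$, and the values at $t=1$ are as stated.

For $B_\mu$, we write $\br N^2/\br p\br{p'}=\sum_{b\in\mc S}t^b$.
The set $\mc S$ has $N$ elements, which are distinct modulo $N$ and have sum zero, and $b+\mu_j\in\Z$.
Given $k\in\Z$, there is a bijection $j\mapsto b_j\in\mc S$ with $k-\mu_j-b_j\in N\Z$.
Since $\br N^{-2}=\sum_{l\ge0}l\,t^{Nl}$, the coefficient of $t^k$ in $B_\mu$ is
$$
\sum_j\max\left(0,\frac{k-\mu_j-b_j}N\right)-\max(0,k).
$$
The $N$ fractions have sum $k$.
So this number is non-negative, and it is zero for large $|k|$.
\end{proof}

For example, $1+\br1^2B_\rho$ is the Alexander polynomial of the $(p,p')$ torus knot.
It equals $1$ exactly when $\kappa=0$.

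The lemma gives $\nu_0\equiv\binom N2$ modulo $2$.
Reversing the order of $N$ columns has sign $(-1)^{\binom N2}$.
Hence $H(-a)=H(a)$.

\subsection{Reduction to $\e_1+\e_2=0$}
We put $X=e^{\hbar a}$.
By \eqref{cmu} and Lemma \ref{AB}, each coefficient of $H$ in $z$ is a rational function of $X$.
Its poles in $\C^*$ lie where $[\sigma-r]=0$ for some $r\in\Z$.
There are no poles depending on the masses, because $B_\mu$ is non-negative.

\begin{prop}\label{recog}
There is a unique $\mc P=\sum_nz^n\mc P_n\in\C[u][[z]]$ such that $H(a)=Z^\circ(a;\mc P)$.
\end{prop}

\begin{proof}
Suppose that $\mc P_0,\ldots,\mc P_{n-1}$ have been found, so that
$$
H':=H-Z^\circ\Big(a;\sum_{k<n}z^k\mc P_k\Big)=z^nH'_n+O(z^{n+1}).
$$
We have $Z^\circ(a;f)=f(X+X^{-1})+O(z)$, and $H'_n$ is invariant under $X\mapsto X^{-1}$.
So it is enough to show that $H'_n$ has no pole in $\C^*$.
By induction $H'_n$ is a Laurent polynomial in the $e^{\hbar m_i/2}$, so we may assume that the masses are generic.

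We regard $G=z^{a^2}C^\circ H'$ as a function of $\sigma$.
For any polynomial $\phi$ and $\epsilon\in\{0,1\}$, we claim
\begin{equation}\label{moment}
\sum_{r\equiv\epsilon\bmod2}\phi(r)\,G(r+\delta)=O(\delta^{-\deg\phi}).
\end{equation}
For the part coming from $H$, this follows from \eqref{fourier} and Lemma \ref{order}, since $\Theta$ has order exactly $\nu_\epsilon$ at $\sigma=\epsilon$.
For the part coming from $Z^\circ$, it is Lemma \ref{collide} with $p=p'=1$.

Let $r_0\ge0$ be an integer.
We take $\epsilon\equiv r_0$, and $\phi$ of degree $r_0$ with zeros $-r_0,-r_0+2,\ldots,r_0-2$.
The terms of \eqref{moment} with $|r|>r_0$ have level greater than $n+r_0^2/4$.
So only $r=r_0$ contributes to that level, and $C^\circ H'_n=O(\delta^{-r_0})$ at $\sigma=r_0+\delta$.
On the other hand, $1/D^\circ=-\sum_{k\ge1}k\,t^k$, so $C^\circ$ has a pole of order exactly $r_0$ there.
Hence $H'_n$ is regular at $\sigma=r_0$, and by evenness at all integers.

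The remaining possible poles are obtained from these by $X\mapsto-X$.
This substitution preserves $\eu(T)$ and changes the sign of $u$.
By Lemma \ref{AB}, it multiplies the product of the first two factors of \eqref{cmu} by a sign independent of $\mu$.
On $w(t^x)$ it amounts to shifting the masses by $\pi\sqrt{-1}/\hbar$ and multiplying by a constant.
Since $2\rk B_\mu=2\kappa+n_\mu$, this constant only rescales $z$ and $H$.
So the same argument applies at these points.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mainK}}

\subsection{Degree estimate}\label{deg}
We work in $K$-theory with $\omega\le2$, and let $X\to\infty$.
The term of $\vec Y$ in $Z(a;f)$ or $Z^\circ(a;f)$ is $O(X^{\deg f-(2-\omega)|\vec Y|})$.
By Lemma \ref{AB},
\begin{equation}\label{cgrowth}
c_\mu=O\big(X^{(4+2\omega)\kappa-\binom N2-(4-\omega)n_\mu}\big).
\end{equation}
Put $d=(4+2\omega)\kappa-\binom N2+\sum\deg f_i$.
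Then the coefficient of $z^n$ in $H$ is $O(X^{d-(2-\omega)n})$.
The recursion in Proposition \ref{recog} gives
\begin{equation}\label{degP}
\deg\mc P_n\le d-(2-\omega)n.
\end{equation}
In particular $\mc P\in\C[u,z]$ if $\omega\le1$.

For $f_i=u^{i-1}$, we have $d=(4+2\omega)\kappa$, and the Vandermonde determinant gives
\begin{equation}\label{P0}
\mc P_0(X+X^{-1})=c_\rho\prod_{i<j}[j-i][\sigma+\rho_i+\rho_j]\ne0.
\end{equation}
If $p'=1$, then $d=0$ and $B_\rho=0$.
Letting $X\to\infty$, we get $\mc P_0=(-1)^{\rk A_\rho}\prod_{i<j}[j-i]$.
This proves all assertions in case (1) of Theorem \ref{mainK}.

\subsection{Four flavours}\label{four}
Let $N_f=4$ and $\ell=0$.
We write $V=t^aV_1+t^{-a}V_2$.
Let $E_\alpha=1-DV_\alpha$ and $T_\alpha$ be the rank one characters of $Y_\alpha$, as in Appendix A.
Then
$$
T=T_1+T_2+t^{\e_+}(t^\sigma K+t^{-\sigma}K^*),\qquad K=V_1+V_2^*-DV_1V_2^*.
$$
We have $\rk K=|\vec Y|$ and $c_1(K)=c_1(V_1)-c_1(V_2)$.
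With $z_\pm=-e^{\pm\hbar|m|/2}z$, expansion at $X=\infty$ gives
$$
z^{|\vec Y|}\frac{w(V)}{\eu(T)}
=\frac{z_+^{|Y_1|}e^{\hbar c_1(V_1)}}{\eu(T_1)}\cdot
\frac{z_-^{|Y_2|}e^{-\hbar c_1(V_2)}}{\eu(T_2)}\cdot
\Big(1+\sum_{k>0}\Phi_kX^{-k}\Big).
$$
Each $\Phi_k$ is a polynomial, independent of $\vec Y$, in the values $E_\alpha|_{t=e^{i\hbar}}$ for non-zero integers $i$.
Also $u=(XE_1+X^{-1}E_2)|_{t=e^\hbar}$.
The two fractions are the weights of Appendix A for $(z_+,\hbar)$ and $(z_-,-\hbar)$.
By \eqref{haiman}, the product of their sums is the series $\Gamma$ in \eqref{Gamma}.
In the notation of that appendix, we put
\begin{equation}\label{gi}
g_i(z)=\av{\lambda_1^i}\big|_{z\mapsto z_+}.
\end{equation}

We call a family of rational functions of $z$, depending on $\hbar$ and the masses, \emph{tame} if it is a quotient of polynomials of bounded degree whose denominator has constant term $1$ and tends to a power of $1-z$ as $\hbar\to0$.
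Tame families form a ring.
By Lemma \ref{rankone}, $Z(a;u^i)/\Gamma$ is a Laurent series in $X^{-1}$ with tame coefficients and leading term $g_iX^i$.
Moreover $g_i(0)=1$ and $g_i\to(1-z)^{-i}$, so $1/g_i$ is tame too.
The same statements hold for $Z^\circ$.

By \eqref{cgrowth}, only finitely many $\mu$ contribute to each power of $X$ in $H$.
So $H/\Gamma^N$ has tame coefficients.
By \eqref{degP}, we can write $\mc P=(\Gamma^N/\Gamma^\circ)\sum_{i\le d}b_i(z)u^i$, and then
$$
H/\Gamma^N=\sum_{i\le d}b_i\,Z^\circ(a;u^i)/\Gamma^\circ.
$$
Comparing the coefficients of $X^d,X^{d-1},\ldots,X^0$ in turn, we see that every $b_i$ is tame.

If $p'=1$ and $f_i=u^{i-1}$, then $d=0$, and only $\mu=\rho$ survives as $X\to\infty$.
The $(i,j)$ entry of its determinant has leading term $\Gamma g_{i-1}(e^{\hbar\rho_j}X)^{i-1}$.
Hence $b_0=\mc P_0\prod_{i<N}g_i$.
This completes the proof of Theorem \ref{mainK}.

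\subsection{Cohomological limit}
We apply \S\ref{four} to the polynomials $f_i((u-2)/\hbar^2)$, and let $\hbar\to0$.
Then $(u-2)/\hbar^2\to\operatorname{ch}_2E$, and each ratio $w(V)/\eu(T)$ tends to its cohomological version.
So does $\hbar^{-k}c_\mu$, where $k=12\kappa-\binom N2$ is independent of $\mu$ by Lemma \ref{AB}.
Thus $\hbar^{-k}H$ converges coefficientwise to the cohomological $H$.

The polynomials $\hbar^{-k}\mc P_n(2+\hbar^2u)$ have degree at most $d$.
By the recursion defining them, and interpolation at $d+1$ generic values of $a$, they converge.
So $H=Z^\circ(a;\mc P)$ holds in cohomology for their limit $\mc P$.
Expanding \eqref{Gamma} in $\hbar$, we find
$$
\log\frac{\Gamma^N}{\Gamma^\circ}\longrightarrow
\left(\e_+^2-\e_+|m|-\frac{p^2+p'^2-2}{12}\right)\sum_{n\ge1}\frac{z^n}n=\log\gamma.
$$
A coefficientwise limit of tame families lies in $\C[z,(1-z)^{-1}]$, with the same bounds on degrees.
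This proves \eqref{wr} for $N_f=4$.
The value of $P$ for $p'=1$ follows from $g_i\to(1-z)^{-i}$.

To remove a flavour, we replace $z$ by $z/m_{N_f}$ and let $m_{N_f}\to\infty$.
Then $Z$, $Z^\circ$ and $m_{N_f}^{-2\kappa}H$ tend to the series with $N_f-1$ flavours, and $m_{N_f}^{-2\kappa}\mc P$ converges as above.
The factor $\gamma$ tends to $e^{-\e_+z}$ at the first step, and to $1$ at the second.
The denominators tend to $1$, and the degrees of the numerators stay bounded.
This proves Theorem \ref{main}, except for the exact value of $\deg_uP$.

\subsection{Order of the operator}\label{ord}
Here, and only here, we use the known fact that in cohomology every coefficient of $\e_1\e_2\log Z(a;1)$ is regular at $\e_1=\e_2=0$.
It is proved in \cite{NY2} with exponentials of arbitrary Chern characters as integrands, which include $w(V)$ after expansion in the $1/m_i$; see also \cite{NO}.
By homogeneity and evenness in $a$, it gives
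$$
\log Z(a;1)=-\frac{a^2\phi(z)}{\e_1\e_2}+O(1)\qquad(a\to\infty)
$$
coefficientwise in $z$, with $\phi$ independent of $\e_1,\e_2$.
So $Z(a;u^i)/Z(a;1)$ has leading term $a^{2i}(1+z\phi')^i$, and likewise for $Z^\circ$.
Since $\sum\mu_j=0$, it also gives $\prod_jZ(a+\mu_j;1)/Z^\circ(a;1)=O(1)$.

Let $f_i=u^{i-1}$.
We expand $\det\big(Z(a+\mu_j;f_i)/Z(a+\mu_j;1)\big)$ in powers of the $\mu_j$.
It is alternating, so each term contains at least $\binom N2$ derivatives in $a$.
Hence it is $O(a^{\binom N2})$.
By Lemma \ref{AB}, $c_\mu$ has degree at most $(2N_f+4)\kappa-\binom N2$ in $a$.
Therefore $H/Z^\circ(a;1)=O(a^{(2N_f+4)\kappa})$, and $\deg_uP\le(N_f+2)\kappa$.
The cohomological version of \eqref{P0} shows that equality holds.
This completes the proof of Theorem \ref{main}.

\subsection{Proof of Corollary \ref{bil}}
For (1), we take the matrix with rows $(\tau_1(u^k),\ldots,\tau_N(u^k))$ for $0\le k\le N$, and append a second copy of its $j$-th column.
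We expand the vanishing determinant along that column, apply \eqref{wr} to each minor, and cancel the common factor.

For (2), we need \eqref{wr} when the $i$-th row is evaluated at $e^{k_iN\hbar}z$ with $k_i\in\Z$.
Lemmas \ref{collide} and \ref{order} are unaffected.
In \eqref{fourier}, the variable of $z^{(a+k)^2}$ becomes $z'=e^{\hbar\sum k_i}z$.
In \eqref{H}, the term of a permutation $\pi$ acquires a constant multiple of the monomial $X^{2\sum k_i\mu_{\pi(i)}}$.
Its exponent is an integer of fixed parity, and is $O(1+\sqrt{n_\mu})$.
So the proof of Proposition \ref{recog} applies in the variable $z'$, and by \eqref{cgrowth} the bound \eqref{degP} holds with a larger $d$.
We now expand as in (1), with the rows $\tau_j(1)|_{z\mapsto e^{kN\hbar}z}$.
We have $P^{(N)}\ne0$, since its lowest term contains the Vandermonde determinant of the $e^{\hbar(a+\rho_j)^2}$.
\qed

\appendix

\section{Rank one sums}

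For one Young diagram $Y$, we put $V=\sum_{(i,j)\in Y}t^{-(i-\frac12)\e_1-(j-\frac12)\e_2}$, $E=1-DV$ and $T=t^{\e_+}(1-EE^*)/D$.
Here we only assume $\operatorname{Re}\hbar\ne0$.
On the Hilbert scheme of $n$ points of $\C^2$, the determinant of the tautological bundle has Euler characteristic $\bigwedge^n\C[x_1,x_2]$ \cite{H}.
By localization, this reads
\begin{equation}\label{haiman}
\sum_Y\frac{z^{|Y|}e^{\hbar c_1(V)}}{\eu(T)}
=\exp\left(-\sum_{k\ge1}\frac{(-z)^ke^{-k\hbar\e_+}}{k[k\e_1][k\e_2]}\right).
\end{equation}
We write $\av\Phi$ for the same sum with $\Phi$ inserted, divided by \eqref{haiman}.

Let $\lambda_k$ and $\lambda_k^*$ be the values of $\bigwedge^kE$ and $\bigwedge^kE^*$ at $t=e^\hbar$.
We treat them as free variables of degree $k$.
They generate the same ring as the power sums $E|_{t=e^{k\hbar}}$ for $k\ne0$.
The following lemma is related to the rationality theorem of Arbesfeld \cite{A}.

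\begin{lem}\label{rankone}
For a polynomial $\Phi$ in the $\lambda_k,\lambda_k^*$, the series $\av\Phi$ is a quotient of polynomials in $z$ whose degrees are bounded in terms of $\deg\Phi$.
The denominator depends only on $\deg\Phi$, has constant term $1$, and tends to a power of $1+z$ as $\hbar\to0$.
Moreover $\av{\lambda_1^i}\to(1+z)^{-i}$.
\end{lem}

\begin{proof}
We first derive the Dyson-Schwinger equation of \cite{Nek2} for generic $\e_1,\e_2$.
We put $\mathsf Y_Y(x)=\eu(t^xE^*)$.
We have $E=\sum t^{x_0+\e_+}-\sum t^{x_0-\e_+}$, where $x_0$ runs over the weights of the addable boxes in the first sum, and of the removable boxes in the second.
So $1/\mathsf Y_Y(x+\e_+)$ has simple poles at the former, and $\mathsf Y_Y(x-\e_+)$ at the latter.
If $Y'$ is obtained by adding a box of weight $x_0$, then $T'-T=t^{\e_+}(t^{x_0}E^*+t^{-x_0}E')$.
Since $\rk E'=1$, this gives
$$
\eu(T')/\eu(T)=\lim_{x\to x_0}\mathsf Y_Y(x+\e_+)\,\mathsf Y_{Y'}(x-\e_+).
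$$

We put $y=e^{\hbar x}$, $q=e^{\hbar\e_+}$ and $L(y)=y^{-1/2}\mathsf Y_Y(x)$.
Let $\Phi_y$ be obtained from $\Phi$ by the substitution $E\mapsto E-Dt^x$.
By the last formula, the poles in $\C^*$ of
\begin{equation}\label{DS}
\av{\Phi\,L(y/q)-z\,\Phi_y/L(qy)}
\end{equation}
cancel in pairs.
Hence its expansions at $y=\infty$ and $y=0$ coincide.
By continuity this remains true for all $\e_1>0>\e_2$.

We have $L=\sum_{k\ge0}(-1)^k\lambda_ky^{-k}$ at $\infty$, and $L=-\sum_{k\ge0}(-1)^k\lambda_k^*y^{k-1}$ at $0$.
The coefficient of $y^j$ in $\Phi_y$ has degree at most $\deg\Phi-|j|$.
For $k\ge1$, we compare the coefficients of $y^{-k}$, and of $y^{k-1}$, in the two expansions of \eqref{DS}.
Modulo averages of degree less than $d=\deg\Phi+k$, with coefficients of degree at most one in $z$, we get
$$
\av{\Phi\lambda_k}\equiv z\,\av{\Psi},\qquad \av{\Phi\lambda_k^*}\equiv0
$$
for some $\Psi$ of degree $d$.
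We choose one such relation for each monomial of degree $d$.
This gives a linear system for the averages of these monomials, with matrix $1-zM_d$.
All its coefficients are entire in $\hbar$.
By induction on $d$ we get rationality, with denominator $\prod_{d'\le d}\det(1-zM_{d'})$.

At $\hbar=0$ we have $q=1$ and $\Phi_y=\Phi$.
So $\Psi$ is $-\Phi\lambda_k$ plus monomials with more factors.
Thus $M_d$ is triangular with diagonal entries $-1$ or $0$, and $\det(1-zM_d)$ is a power of $1+z$.
The solution of the system is continuous at $\hbar=0$.
There the coefficient of $y^{-1}$ reads $(1+z)\av{\Phi\lambda_1}=\av\Phi$, which gives the last assertion.
\end{proof}

\section{Comparisons and an example}

In this appendix we work in cohomology.

\subsection{Comparison to Gamayun-Iorgov-Lisovyy}
Up to a factor independent of $a$, we have
$$
C^\circ(a)=\frac{\prod_iG(1+m_i+a)\,G(1+m_i-a)}{G(1+2a)\,G(1-2a)},
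$$
where $G$ is the Barnes function.
For $N_f=4$ with masses $\theta_t\pm\theta_0$ and $\theta_1\pm\theta_\infty$, the Painlev\'e VI $\tau$ function of \cite[\S4.1]{GIL2} is $z^{-\theta_0^2-\theta_t^2}(1-z)^{2\theta_t\theta_1}\tau(1)$.
The case $N_f=3$ gives Painlev\'e V, and $N_f=2,1,0$ give the three types of Painlev\'e III.
In \eqref{intro} we have
$$
c_n(a)=\pm\,n^{-\binom n2}\Big(\prod_{k<n}k!\Big)(2\sin\pi a)^{\lfloor n/2\rfloor}(2\cos\pi a)^{\lfloor(n-1)/2\rfloor}.
$$

\subsection{Comparison to Bershtein-Shchechkin}
For $(p,p')=(2,1)$ and $N_f=0$, we have $A_\rho=0$.
Writing $\tau=\tau(1)$ and $\tau_j=\tau_j(1)$, Theorem \ref{main} becomes
$$
\tau_1\,z\partial_z\tau_2-\tau_2\,z\partial_z\tau_1=z^{1/4}\sin(\pi a)\,\tau.
$$
Up to normalization, this is the first order Hirota relation for $c=-2$ in \cite{BS3}.

\subsection{Central charge zero}
Let $(p,p')=(2,3)$ and $N_f=0$, so that $c=0$ and $\kappa=1$.
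We have $Z(a;1)=1+z/(12a^2-3)+\cdots$ and $Z^\circ(a;1)=1+z/(2a^2)+\cdots$.
Up to a constant factor, \eqref{H} gives
$$
H=(a^2-1)(a^2-4)+\tfrac12(a^2-11)z+\cdots.
$$
So $P$ is proportional to $(u-1)(u-4)-4z$ modulo $z^2$.
For $N_f=0$, the coefficient of $z^n$ in $\log Z(a;1)$ is $O(a^{2-4n})$, and the argument of \S\ref{ord} shows that $P$ has no further terms.
Hence
$$
\det\left((z\partial_z)^{i-1}\tau_j\right)_{i,j=1}^6
=\mathrm{const}\cdot\frac{\sin\pi a}{\cos^2\pi a}\,z^{35/12}\,\big((z\partial_z-1)(z\partial_z-4)-4z\big)\tau.
$$

\begin{thebibliography}{AFLT}

\bibitem[AFLT]{AFLT} V. Alba, V. Fateev, A. Litvinov and G. Tarnopolskiy, \emph{On combinatorial expansion of the conformal blocks arising from AGT conjecture}, Lett. Math. Phys. 98 (2011).

\bibitem[AGT]{AGT} L. Alday, D. Gaiotto and Y. Tachikawa, \emph{Liouville correlation functions from four-dimensional gauge theories}, Lett. Math. Phys. 91 (2010).

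\bibitem[A]{A} N. Arbesfeld, \emph{K-theoretic descendent series for Hilbert schemes of points on surfaces}, arXiv:2201.07392.

\bibitem[BGS]{BGS} M. Bershtein, A. Grigorev and A. Shchechkin, \emph{$(1,k)$ CFT and RH problem with the $c=-2$ case}, arXiv:2607.18120.

\bibitem[BS1]{BS1} M. Bershtein and A. Shchechkin, \emph{Bilinear equations on Painlev\'e $\tau$ functions from CFT}, arXiv:1406.3008.

\bibitem[BS2]{BS2} M. Bershtein and A. Shchechkin, \emph{$q$-deformed Painlev\'e $\tau$ function and $q$-deformed conformal blocks}, J. Phys. A 50 (2017).

\bibitem[BS3]{BS3} M. Bershtein and A. Shchechkin, \emph{Painlev\'e equations from Nakajima-Yoshioka blowup relations}, arXiv:1811.04050.

\bibitem[BF+]{BF} G. Bonelli, F. Fucito, J. F. Morales, M. Ronzani, E. Sysoeva and A. Tanzini, \emph{Gauge theories on compact toric manifolds}, Lett. Math. Phys. 111 (2021).

\bibitem[GIL1]{GIL1} O. Gamayun, N. Iorgov and O. Lisovyy, \emph{Conformal field theory of Painlev\'e VI}, arXiv:1207.0787.

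\bibitem[GIL2]{GIL2} O. Gamayun, N. Iorgov and O. Lisovyy, \emph{How instanton combinatorics solves Painlev\'e VI, V and III's}, arXiv:1302.1832.

\bibitem[GL]{GL} P. Gavrylenko and O. Lisovyy, \emph{Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions}, arXiv:1608.00958.

\bibitem[H]{H} M. Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. 149 (2002).

\bibitem[ILT]{ILT} N. Iorgov, O. Lisovyy and J. Teschner, \emph{Isomonodromic tau-functions from Liouville conformal blocks}, Comm. Math. Phys. 336 (2015).

\bibitem[IMO]{IMO} Y. Ito, K. Maruyoshi and T. Okuda, \emph{Scheme dependence of instanton counting in ALE spaces}, arXiv:1303.5765.

\bibitem[JNS]{JNS} M. Jimbo, H. Nagoya and H. Sakai, \emph{CFT approach to the $q$-Painlev\'e VI equation}, arXiv:1706.01940.

\bibitem[L]{L} G. Lusztig, \emph{On quiver varieties}, Adv. Math. 136 (1998).

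\bibitem[NY1]{NY1} H. Nakajima and K. Yoshioka, \emph{Instanton counting on blowup. I}, Invent. Math. 162 (2005).

\bibitem[NY2]{NY2} H. Nakajima and K. Yoshioka, \emph{Lectures on instanton counting}, CRM Proc. Lecture Notes 38 (2004).

\bibitem[Ne1]{Nek} N. Nekrasov, \emph{Seiberg-Witten prepotential from instanton counting}, Adv. Theor. Math. Phys. 7 (2003).

\bibitem[Ne2]{Nek2} N. Nekrasov, \emph{BPS/CFT correspondence: non-perturbative Dyson-Schwinger equations and $qq$-characters}, JHEP 03 (2016).

\bibitem[NO]{NO} N. Nekrasov and A. Okounkov, \emph{Seiberg-Witten theory and random partitions}, Progr. Math. 244 (2006).

\bibitem[O]{O} R. Ohkawa, \emph{Functional equations of Nekrasov functions proposed by Ito-Maruyoshi-Okuda}, arXiv:1804.00771.

\bibitem[P]{P} R. Poghossian, \emph{Recursion relations in CFT and $N=2$ SYM theory}, JHEP 12 (2009).

\bibitem[SB]{SB} E. Sysoeva and A. Bykov, \emph{Recurrence relation for instanton partition function in $SU(N)$ gauge theory}, arXiv:2209.14949.

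\bibitem[Z]{Z} Al. Zamolodchikov, \emph{Conformal symmetry in two dimensions: an explicit recurrence formula for the conformal partial wave amplitude}, Comm. Math. Phys. 96 (1984).

\end{thebibliography}

\end{document}
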